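\documentclass[reqno]{amsart}
\usepackage{amssymb,hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Quantum Heisenberg models in a sparse field]
{Decay of correlations in quantum Heisenberg models with a sparse magnetic field}
\author{Claude}
\date{Autonomous unpublished manuscript}

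\begin{abstract}
We consider a family of quantum spin systems, containing the $S=\frac12$
Heisenberg and XY models, in independent nonnegative magnetic fields. We find
the necessary and sufficient condition on the fields for transverse
correlations to decay exponentially, uniformly in the model, the volume and
the temperature. Every i.i.d.\ field that is not identically zero satisfies
it, so the decay holds at arbitrary dilution and in the ground state. For
$S=\frac12$ we show that all truncated correlations are dominated by the
transverse ones. It follows that a field on an arbitrarily sparse sublattice
opens a spectral gap.
\end{abstract}

\maketitle

\section{Setting and results}

The random loop representations of T\'oth~\cite{Toth} and of Aizenman and
Nachtergaele~\cite{AN}, unified in~\cite{Uel}, turn correlations of quantum
spins into connection probabilities. Bj\"ornberg and Ueltschi~\cite{BU} used
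them to prove that a magnetic field forces transverse correlations to decay
exponentially. Their first theorem needs a field that is bounded below at
every site. Their second concerns i.i.d.\ fields that are bounded below except
on a small fraction of the sites. That fraction and the constants depend on
the temperature, and they left the ground state open. We remove these
restrictions, and we identify exactly which fields give uniform exponential
decay.

The other results of this kind that we know of need a field at every site.
This is so for the Lee--Yang arguments of Penrose and Lebowitz~\cite{PL} and
Fr\"ohlich and Rodr\'iguez~\cite{FR}, and for the theorem of Lees and
Taggi~\cite{LT} on classical $O(N)$ models. It is also so for the recent
spectral gap theorems of Rayudu and Takahashi~\cite{RT}, Bravyi, Gosset, Liu
and Wong~\cite{BGLW}, and Wei~\cite{Wei}. These cover more general
interactions than ours, but their bounds are proportional to the smallest
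field.

Let $S\in\{\frac12,1,\frac32,\dots\}$, $\theta=2S+1$ and $u\in[0,1]$. Let
$\Lambda$ be a \emph{cube of side $L$}, that is, a translate of
$\{1,\dots,L\}^d$ in $\ZZ^d$, and let $\cE_\Lambda$ be its set of
nearest-neighbor edges. On $\bigotimes_{x\in\Lambda}\mathbb C^{\theta}$ we
consider the Hamiltonian of~\cite{BU},
\begin{equation}\label{ham}
H=-\sum_{xy\in\cE_\Lambda}\bigl(uT_{xy}+(1-u)Q_{xy}-1\bigr)
-\sum_{x\in\Lambda}h_xS^3_x,\qquad h_x\in[0,\infty).
\end{equation}
Here $T_{xy}$ exchanges the spins at $x$ and $y$, and
$Q_{xy}=\sum_{a,b}|a,a\rangle\langle b,b|$ in the eigenbasis of $S^3$. When
$S=\frac12$, the interaction on an edge is
$-2(S^1_xS^1_y+(2u-1)S^2_xS^2_y+S^3_xS^3_y-\frac14)$. Then $u=1$ is the
Heisenberg ferromagnet, $u=\frac12$ is the XY model, and $u=0$ is unitarily
equivalent to the antiferromagnet in a staggered field.

We write $\langle\cdot\rangle$ for the Gibbs state at inverse temperature
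$\beta$. For $0\le t\le\beta$ we set
\[
\langle A,B\rangle_t=\frac{\Tr A\,e^{-(\beta-t)H}B\,e^{-tH}}{\Tr e^{-\beta H}},
\qquad G(x,y;t)=\langle S^1_x,S^1_y\rangle_t .
\]
Thus $G(x,y;0)=\langle S^1_xS^1_y\rangle$. The function $G$ is nonnegative,
and it is at most $K=\frac13S(S+1)(2S+1)$. To express uniformity, let
\[
g_h(x,y)=\sup G(x,y;t),
\]
the supremum being over all cubes $\Lambda\ni x,y$, all $u\in[0,1]$, all
$\beta>0$ and all $t\in[0,\beta]$. A bound on $g_h$ also applies in the ground
state $\beta\to\infty$ and in infinite-volume limits.

The fields $(h_x)_{x\in\ZZ^d}$ are independent, with law $\bP$ and expectation
$\bE$. They need not be identically distributed, so deterministic fields are
included. The relevant condition is the following.

\begin{itemize}
\item[(H)] There are $r\in\mathbb N$ and $\alpha,p>0$ such that every cube of
side $r$ contains a site $z$ with $\bP(h_z\ge\alpha)\ge p$.
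\end{itemize}

Below, $\|\cdot\|$ is the $\ell^1$ norm on $\ZZ^d$, and $C$ denotes positive
constants that depend only on $S$ and $d$.

\begin{theorem}\label{thm:main}
\leavevmode
\begin{itemize}
\item[(a)] If \textup{(H)} holds, then for all $x,y\in\ZZ^d$,
\[
\bE\,g_h(x,y)\le Ce^{-c\|x-y\|},\qquad\text{where }
c=(\alpha\wedge1)\exp\bigl(-Crp^{-1/d}\bigr).
\]
\item[(b)] If \textup{(H)} fails, then for every $n$ there are a cube
$\Lambda$ of side $n$ and a $\beta>0$ such that, for $u=1$, we have
$\bE\langle S^1_xS^1_y\rangle\ge S/12$ for all distinct $x,y\in\Lambda$.
\end{itemize}
\end{theorem}

So either the uniform decay is exponential, or there is no uniform decay at
all. The case $r=p=1$ is \cite[Theorem~1.1]{BU}. An i.i.d.\ field satisfies
(H) as soon as $\bP(h_0>0)>0$. This extends \cite[Theorem~1.2]{BU} to every
nonzero law, with constants independent of $\beta$. Part (a) also gives an
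almost sure bound, since $\sum_ye^{c\|y\|/2}g_h(0,y)$ has finite mean.

The rate in Theorem~\ref{thm:main} is linear in the strength $\alpha$, but it
is very small when the density $p$ is small. In two situations we obtain a
rate that is linear in both.

\begin{theorem}\label{thm:rate}
Let the fields be i.i.d., and let $x\ne y$.
\begin{itemize}
\item[(a)] If $d=1$, then
\[
\tfrac S6\,\bP(h_0=0)^{|x-y|+1}\le\bE\,g_h(x,y)
\le K\exp\bigl(-C^{-1}\bE[h_0\wedge1]\,|x-y|\bigr).
\]
\item[(b)] For all $d$, $\Lambda$, $u$, $\beta$ and $t$,
\[
\bE\,G(x,y;t)\le K\exp\bigl(-\theta^{-2}e^{-4d\theta\beta}\,
\bE[1-e^{-\beta h_0}]\,\|x-y\|\bigr).
\]
\end{itemize}
\end{theorem}

For a Bernoulli field of small density $p$ in $d=1$, the uniform rate is
therefore of order exactly $p$.

Next we consider imaginary time. Let $|t|_\beta=\min(t,\beta-t)$.

\begin{theorem}\label{thm:time}
Assume that every cube of side $r$ contains a site with $h_z\ge\alpha>0$, and
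that $\Lambda$ has side at least $r$. Then, for all $u$ and $\beta$,
\[
G(x,y;t)\le Ce^{-c(\|x-y\|+|t|_\beta)},\qquad\text{where }
c=(\alpha\wedge1)e^{-Cr}.
\]
\end{theorem}

For diluted random fields, exponential decay in $t$ can fail in the ground
state; see the remarks at the end.

For $S=\frac12$ the transverse correlations control all others. The following
inequality holds for every nonnegative field. An earlier result in the same
spirit, for plane rotators in zero field, is due to Dunlop~\cite{Dun}.

\begin{theorem}\label{thm:dom}
Let $S=\frac12$. If the operators $A$ and $B$ are supported on
$X,Y\subset\Lambda$ respectively, then
\[
\bigl|\langle A,B\rangle_t-\langle A\rangle\langle B\rangle\bigr|
\le96\cdot2^{|X|+|Y|}\,\|A\|\,\|B\|\sum_{x\in X}\sum_{y\in Y}G(x,y;t).
\]
\end{theorem}

\begin{corollary}\label{cor:gap}
Let $S=\frac12$.
\begin{itemize}
\item[(a)] Under \textup{(H)}, with $c$ as in Theorem~\ref{thm:main},
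\[
\bE\sup_{\Lambda,u,\beta,t}
\bigl|\langle A,B\rangle_t-\langle A\rangle\langle B\rangle\bigr|
\le C\,4^{|X|+|Y|}\|A\|\,\|B\|\,e^{-c\operatorname{dist}(X,Y)}.
\]
\item[(b)] Under the assumptions of Theorem~\ref{thm:time}, $H$ has a unique
ground state and a spectral gap of at least $(\alpha\wedge1)e^{-Cr}$.
\end{itemize}
\end{corollary}

In~\cite{BU} the loop measure is compared with a percolation process, and the
sites without field must be too rare to percolate. We allow them to percolate,
so a loop can avoid the field altogether, and we must show that it is unlikely
to. We follow a single loop and stop each time it enters a new region of
space. Nothing in that region has been revealed yet, at any time, so the loop
has a chance, independent of $\beta$, of running straight to a site with a
field. The exploration is a weighted version of the cyclic-time random walk
(see~\cite{Ang}). Lees and Taggi~\cite{LT} also sample a path step by step,
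using a field at each site that it visits.

Section~\ref{sec:loops} describes the loops and their exploration.
Theorems~\ref{thm:main}--\ref{thm:time} are proved in
Section~\ref{sec:proofs}, and the results for $S=\frac12$ in
Section~\ref{sec:half}.

\section{Random loops}\label{sec:loops}

Let $\TT=\mathbb R/\beta\ZZ$. Under the measure $\rho$, the configuration
$\omega$ is a Poisson process of intensity $1$ on $\cE_\Lambda\times\TT$. Its
points are called \emph{bridges}. Independently, each bridge is a cross with
probability $u$ and a double bar otherwise. A trajectory in $\Lambda\times\TT$
moves vertically and crosses every bridge that it meets. It keeps its vertical
direction at a cross and reverses it at a double bar. This partitions
$\Lambda\times\TT$ into loops.

For a loop or an arc $\gamma$, let $h(\gamma)=\sum_yh_y\ell_y(\gamma)$, where
$\ell_y(\gamma)$ is its vertical length at $y$. Set
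\[
\zeta_h(\gamma)=\sum_{j=0}^{2S}e^{-jh(\gamma)}\in[1,\theta],\qquad
W_h(\omega)=\prod_{\text{loops }\gamma}\zeta_h(\gamma),\qquad
\PP_h(\mathrm d\omega)=\frac{W_h(\omega)\rho(\mathrm d\omega)}{\rho(W_h)} .
\]
Suppose that two distinct points $(x,0)$ and $(y,t)$ lie on the same loop
$\gamma$, an event whose indicator we denote by $1_\leftrightarrow$. They cut
$\gamma$ into arcs $\gamma^+$ and $\gamma^-$, which leave $(x,0)$ upwards and
downwards. The loop representation is
\begin{equation}\label{repr}
G(x,y;t)=\EE_h\biggl[1_\leftrightarrow\,
\frac{e^{-h(\gamma^+)}+e^{-h(\gamma^-)}}{\zeta_h(\gamma)}
\sum_{a=-S}^{S-1}\frac{S(S+1)-a(a+1)}4\,e^{(a+1-S)h(\gamma)}\biggr].
\end{equation}
For $t=0$ this is \cite[Theorem~2.1]{BU}, with a factor $e^{Sh(\gamma)}$ taken
out of each loop weight; these factors multiply to a constant. The derivation
does not depend on $t$. In the Poisson expansion of the trace, the value of
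$S^3$ is constant along loops, except that it changes by $\pm1$ at the two
insertions of $S^1$. So these lie on one loop, whose arcs carry values $a$ and
$a+1$, and $\frac14(S(S+1)-a(a+1))$ is the product of the two matrix elements.
These coefficients sum to $K/2$, and therefore
\begin{equation}\label{arcs}
0\le G(x,y;t)\le\tfrac K2\,
\EE_h\bigl[1_\leftrightarrow\bigl(e^{-h(\gamma^+)}+e^{-h(\gamma^-)}\bigr)\bigr].
\end{equation}
If the two points coincide, then $0\le G\le S^2\le K$.

The next observation is from~\cite{BU}.

\begin{lemma}\label{lem:ratio}
Adding a bridge multiplies $W_h$ by a factor in $[\theta^{-1},\theta]$.
\end{lemma}

\begin{proof}
A new bridge merges two loops, splits one loop in two, or leaves the partition
into loops unchanged. For disjoint $\gamma_1,\gamma_2$ we have
\[
\zeta_h(\gamma_1\cup\gamma_2)\le\zeta_h(\gamma_1)\zeta_h(\gamma_2)
\le\theta\,\zeta_h(\gamma_1\cup\gamma_2).
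\]
The first inequality is clear. The second is Chebyshev's sum inequality for
the decreasing sequences $e^{-jh(\gamma_1)}$ and $e^{-jh(\gamma_2)}$.
\end{proof}

We explore the loop through $(x,0)$ at unit vertical speed, starting in a
fixed direction, until it closes. Jumps across bridges are instantaneous. At
exploration time $s$, let $X_s\in\Lambda$ be the site (right-continuous in
$s$), let $T_s\in\mathbb R$ be the net vertical displacement, and let
\[
V_s=\int_0^sh_{X_{s'}}\,\mathrm ds' .
\]
Let $\cF_s$ be generated by the trajectory on $[0,s]$, including its direction
of motion. The \emph{trace} at time $s$ is the closure of the set of points of
$\Lambda\times\TT$ visited so far. A stopping time equals $\infty$ if the loop
closes first, and we put $V_\infty=\infty$. Conditional statements at a
stopping time are made on the event that it is finite.

Suppose that a stopping time $\tau$ occurs no later than the visit to $(y,t)$
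whenever this visit takes place. Then \eqref{arcs} gives
\begin{equation}\label{stop}
G(x,y;t)\le\tfrac K2\sum_{\pm}\EE_h\bigl[e^{-V_\tau}\bigr],
\end{equation}
where the sum is over the two initial directions. All estimates below hold for
both directions.

Let $\cU_\tau$ be the \emph{unexplored set}. It consists of those
$(vw,t')\in\cE_\Lambda\times\TT$ for which neither $(v,t')$ nor $(w,t')$ is in
the trace at time $\tau$. The bridges outside $\cU_\tau$ are exactly those
that have been crossed. We write $|R|$ for the Lebesgue measure of
$R\subset\cE_\Lambda\times\TT$, and $\rho_R$ for the law of the Poisson
process restricted to $R$.

\begin{lemma}\label{lem:cond}
Let $\tau$ be a stopping time. Under $\rho$, given $\cF_\tau$, the bridges in
$\cU_\tau$ have law $\rho_{\cU_\tau}$. If $R'\subset R\subset\cU_\tau$ are
$\cF_\tau$-measurable, then
\begin{align*}
\PP_h(\text{no bridge in }R\mid\cF_\tau)&\ge e^{-\theta|R|},\\
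\PP_h(\text{exactly one bridge in $R$, and it lies in }R'\mid\cF_\tau)
&\ge\theta^{-1}|R'|\,e^{-\theta|R|}.
\end{align*}
For a deterministic set $R$, the same bounds hold given all bridges outside
$R$.
\end{lemma}

\begin{proof}
Adding or removing bridges in $\cU_\tau$ does not change the trajectory up to
$\tau$. Hence there is exactly one $\omega_1\subset\omega$ such that
$\omega_1\cap\cU_\tau(\omega_1)=\emptyset$ and
$\omega\setminus\omega_1\subset\cU_\tau(\omega_1)$, namely the set of crossed
bridges. Summing over $\omega_1$ with the multivariate Mecke formula
\cite[Theorem~4.4]{LP} gives the first assertion, which is the usual strong
Markov property of a Poisson process.

Now condition also on the configuration $\omega'$ of bridges outside $R$.
Under $\PP_h$, the configuration $\xi$ in $R$ then has density $f/\rho_R(f)$
with respect to $\rho_R$, where $f(\xi)=W_h(\omega'\cup\xi)/W_h(\omega')$. By
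Lemma~\ref{lem:ratio} we have $\theta^{-\#\xi}\le f(\xi)\le\theta^{\#\xi}$, so
$\rho_R(f)\le e^{(\theta-1)|R|}$. The two events have $\rho_R$-probabilities
$e^{-|R|}$ and $|R'|e^{-|R|}$, and the bounds follow. The same computation
applies to a deterministic $R$.
\end{proof}

We can now steer the loop through unexplored territory. Let
\[
\delta=\frac1{4d\theta},\qquad\kappa=\frac{e^{-1/2}\delta}{\theta}.
\]

\begin{lemma}\label{lem:steer}
Let $\beta>\delta$. Suppose that the exploration is at $(v_0,t_0)$ at a
stopping time $\tau$, and let $v_0,\dots,v_k$ be an $\cF_\tau$-measurable
self-avoiding path in $\Lambda$, with $k\ge0$. Assume that the trace at time
$\tau$ contains
\begin{itemize}
\item no point $(v_0,t')$ with $t'$ in the open interval of length $\delta$
ahead of $t_0$, in the direction of motion, and
\item no point $(v_i,t')$ with $i\ge1$ and $t'$ at distance less than
$(k+1)\delta$ from $t_0$.
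\end{itemize}
Then, with conditional probability at least $e^{-1/2}\kappa^k$, the
exploration next follows this path, spending less than $\delta$ at each of
$v_0,\dots,v_{k-1}$, and then stays at $v_k$ for a time $\delta$.
\end{lemma}

\begin{proof}
Suppose that the exploration has followed the path as described and has just
reached $(v_i,t_i)$; for $i=0$ this is the initial situation. Let $I$ be the
open interval of length $\delta$ ahead of $t_i$. Then $t_i$ is within
$i\delta$ of $t_0$, and $t_i\notin I$. Since the path is self-avoiding, the
trace is disjoint from $\{v_i\}\times I$, and also from $\{v_{i+1}\}\times I$
if $i<k$.

Let $R$ be the unexplored part of $\{e\in\cE_\Lambda:e\ni v_i\}\times I$, so
that $\theta|R|\le2d\theta\delta=\frac12$. The explored part contains no
bridge, because both endpoints of a crossed bridge are in the trace. If $i<k$,
apply Lemma~\ref{lem:cond} with $R'=\{v_iv_{i+1}\}\times I\subset R$. With
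conditional probability at least $\theta^{-1}\delta e^{-1/2}=\kappa$, the next
jump occurs within $I$ and leads to $v_{i+1}$. If $i=k$, there is no bridge in
$R$ with conditional probability at least $e^{-1/2}$. Multiplying these bounds
proves the claim.
\end{proof}

On the event of the lemma, $V$ increases by at least $\delta h_{v_k}$. We will
combine this with the elementary bound
\begin{equation}\label{gain}
e^{-1/2}\kappa^k\bigl(1-e^{-\delta a}\bigr)\ge\kappa^{k+1}(a\wedge1),
\qquad a\ge0,
\end{equation}
which follows from $1-e^{-\delta a}\ge\frac\delta2(a\wedge1)$ and
$\theta\ge2$.

\section{Proofs}\label{sec:proofs}

We begin with a bound for a fixed field. Partition $\Lambda$ into connected
sets, called \emph{cells}. Two cells are adjacent if they contain neighboring
sites. Give the cell $B$ the weight
\[
w(B)=\kappa^{\diam B+1}\max_{z\in B}\,(h_z\wedge1),
\]
where the diameter refers to the graph distance within $B$. Define the passage
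time
\[
D(x,y)=\min\sum_{i=0}^{m-1}w(B_i'),
\]
the minimum being over self-avoiding chains of adjacent cells
$B_0',\dots,B_m'$ with $x\in B_0'$ and $y\in B_m'$.

\begin{proposition}\label{prop:cells}
For every such partition, and all $h$, $u$, $\beta$ and $t$,
\[
G(x,y;t)\le Ke^{-D(x,y)}.
\]
\end{proposition}

\begin{proof}
We may assume that $x$ and $y$ lie in different cells. Suppose first that
$\beta\le\delta$, and let $n=\|x-y\|$. If a loop joins $(x,0)$ to $(y,t)$,
then some self-avoiding path of $n$ edges from $x$ has a bridge on each edge.
By Lemma~\ref{lem:cond}, an edge carries a bridge with probability at most
$\theta\beta$, given the other edges. So \eqref{arcs} gives
$G\le K(2d\theta\beta)^n\le K2^{-n}$. This suffices, since
$D(x,y)\le\kappa n\le n\log2$.

Now let $\beta>\delta$. Put $\tau_0=0$, and let $B_0$ be the cell of $x$.
Inductively, let $\tau_{j+1}$ be the first time that
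$X_s\notin B_0\cup\dots\cup B_j$, and let $B_{j+1}$ be the cell entered then.
At time $\tau_j$, the only point of the trace in $B_j\times\TT$ is the current
position. We may thus apply Lemma~\ref{lem:steer} to a shortest path within
$B_j$ from $X_{\tau_j}$ to a site of $B_j$ where the field is largest. The
event of that lemma is completed before $\tau_{j+1}$. By \eqref{gain},
\[
\EE_h\bigl[e^{-(V_{\tau_{j+1}}-V_{\tau_j})}\bigm|\cF_{\tau_j}\bigr]
\le1-w(B_j)\le e^{-w(B_j)} .
\]
Hence $M_j=\exp\bigl(-V_{\tau_j}+\sum_{i<j}w(B_i)\bigr)$, set to $0$ when
$\tau_j=\infty$, is a supermartingale with $M_0=1$.

Let $j^*$ be the first index such that $y\in B_{j^*}$ or $\tau_{j^*}=\infty$.
It is a bounded stopping time, so $\EE_h[M_{j^*}]\le1$. If
$\tau_{j^*}<\infty$, the cells $B_0,\dots,B_{j^*}$ contain a chain from $x$ to
$y$, and therefore $\sum_{i<j^*}w(B_i)\ge D(x,y)$. We get
$\EE_h[e^{-V_{\tau_{j^*}}}]\le e^{-D(x,y)}$, and \eqref{stop} completes the
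proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
(a) We use a Peierls argument on a coarse lattice. Let
\[
n=\bigl\lceil(2p^{-1}\log(8d))^{1/d}\bigr\rceil,\qquad L_0=nr,\qquad
\eps=(\alpha\wedge1)\kappa^{3dL_0}.
\]
Tile $\ZZ^d$ by the blocks $\Delta_i=L_0i+\{0,\dots,L_0-1\}^d$, $i\in\ZZ^d$.
Call $i$ \emph{bad} if $h_z<\alpha$ for all $z\in\Delta_i$. Each block
contains $n^d$ disjoint cubes of side $r$. By (H), the indices are bad
independently, each with probability at most $(1-p)^{n^d}\le(8d)^{-2}$.

Let $N=\lceil\|x-y\|/L_0\rceil-3d$, and assume that $N\ge1$. Then every cube
$\Lambda\ni x,y$ has side larger than $3L_0$. Take the blocks contained in
$\Lambda$, and extend the outermost ones to the boundary of $\Lambda$. This
partitions $\Lambda$ into rectangular cells with sides less than $3L_0$. Each
cell contains exactly one block, whose index we use for the cell. Adjacent
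cells have neighboring indices, and a cell whose index is not bad has weight
at least $\eps$.

If a site $v$ is in the cell with index $i$, then
$L_0(i_k-1)<v_k<L_0(i_k+2)$ for each coordinate $k$. This has two
consequences. The index of the cell of $x$ is one of at most $3^d$ values that
do not depend on $\Lambda$. Also, the indices of the cells of $x$ and $y$ are
at distance at least $N$.

Let $F$ be the event that some self-avoiding path of $N$ indices, starting
from one of these $3^d$ values, contains at least $N/2$ bad indices. Then
\[
\bP(F)\le3^d(2d)^N\,2^N(8d)^{-N}=3^d\,2^{-N}.
\]
Outside $F$ we have $D(x,y)\ge\eps N/2$, simultaneously for all $\Lambda$.
Proposition~\ref{prop:cells} and the bound $g_h\le K$ give
\[
\bE\,g_h(x,y)\le K\bigl(3^d2^{-N}+e^{-\eps N/2}\bigr)
\le K(3^d+1)\,e^{3d/2}\exp\Bigl(-\frac{\eps}{2L_0}\|x-y\|\Bigr).
\]
The final bound exceeds $K$ when $N\le0$, so it holds in that case too. Since
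$L_0\le Crp^{-1/d}$, the rate $\eps/2L_0$ is of the stated form.

(b) Take $u=1$ and, for the moment, $h=0$. As $\beta\to\infty$, the Gibbs
state on a cube of side $n$ tends to the uniform mixture on the symmetric
subspace. Its restriction to two sites is supported on symmetric vectors and
is invariant under $U\otimes U$ for all unitaries $U$. So it has density
matrix $(1+T_{xy})/\theta(\theta+1)$. Since $\Tr(S^1)^2=K$,
\begin{equation}\label{zero}
\lim_{\beta\to\infty}\langle S^1_xS^1_y\rangle
=\frac{K}{\theta(\theta+1)}=\frac S6\qquad(x\ne y).
\end{equation}
By continuity, there are $\beta>0$ and $0<\eta<\frac13n^{-d}$ such that all
these correlations are at least $S/8$ whenever $h_z<\eta$ throughout the cube.
If (H) fails, some cube of side $n$ has $\bP(h_z\ge\eta)<\eta$ at all its
sites. With probability at least $\frac23$, all its fields are below $\eta$.
The claim follows because the correlations are always nonnegative.
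\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rate}]
(a) Use Proposition~\ref{prop:cells} with single sites as cells. For $x<y$ we
have $D(x,y)=\kappa\sum_{x\le z<y}(h_z\wedge1)$, whatever $\Lambda$ is. The
upper bound follows from independence and
$\bE e^{-\kappa(h_0\wedge1)}\le1-\frac\kappa2\bE[h_0\wedge1]$. For the lower
bound, take $\Lambda=\{x,\dots,y\}$ and use \eqref{zero} on the event that $h$
vanishes on $\Lambda$.

(b) We reveal the fields along with the loop, under the joint law
$\bP(\mathrm dh)\PP_h(\mathrm d\omega)$. Let $z_0=x,z_1,z_2,\dots$ be the
distinct sites in order of their first visits, which occur at times
$\tau_0,\tau_1,\dots$. Let $\cG_j$ be generated by $\cF_{\tau_j}$ and
$h_{z_0},\dots,h_{z_{j-1}}$. Then $V_{\tau_j}$ is $\cG_j$-measurable.

Condition on $\cG_j$ and write $z=z_j$. Let $R$ be the unexplored part of
$\{e:e\ni z\}\times\TT$, so that $|R|\le2d\beta$. Condition further on all
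fields other than $h_z$, and on the configuration $\omega'$ outside $R$. Write
$W_a$ for $W_h$ when $h_z=a$, and put $Z_a=\rho(W_a)$. By
Lemma~\ref{lem:cond}, the conditional law of $h_z$ and the bridges $\xi$ in
$R$ is proportional to
\begin{equation}\label{joint}
\bP(h_0\in\mathrm da)\,\rho_R(\mathrm d\xi)\,W_a(\omega'\cup\xi)/Z_a .
\end{equation}

We always have $W_a\le W_0$. If at most one bridge has an endpoint at $z$,
then $\{z\}\times\TT$ lies in a single loop, and $W_a\ge\theta^{-1}W_0$. This
applies to $\omega'$. It also applies to configurations with no bridge at $z$,
so Lemma~\ref{lem:cond} gives
\[
\theta^{-1}e^{-2d\theta\beta}Z_0\le Z_a\le Z_0 .
\]
With Lemma~\ref{lem:ratio}, we find that \eqref{joint} has total mass at most
$\theta e^{2d\theta\beta}e^{(\theta-1)|R|}W_0(\omega')/Z_0$. Its part with
$\xi=\emptyset$ is at least
$\bP(h_0\in\mathrm da)\,\theta^{-1}e^{-|R|}W_0(\omega')/Z_0$. Hence the event
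$\{h_z\in\mathrm da,\ \xi=\emptyset\}$ has conditional probability at least
$\theta^{-2}e^{-4d\theta\beta}\,\bP(h_0\in\mathrm da)$.

When $\xi=\emptyset$, the exploration goes once around $\TT$ at $z$ before it
reaches another site. So the conditional expectation of
$e^{-(V_{\tau_{j+1}}-V_{\tau_j})}$ given $\cG_j$ is at most
\[
1-\theta^{-2}e^{-4d\theta\beta}\,\bE[1-e^{-\beta h_0}].
\]
We iterate this bound and apply \eqref{stop} with $\tau=\tau_{\|x-y\|}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:time}]
Theorem~\ref{thm:main}(a) with $p=1$ gives the decay in $\|x-y\|$. It is
enough to prove the decay in $|t|_\beta$ separately and take the geometric
mean of the two bounds.

Let $k=dr$, $\ell=(k+1)\delta$ and $J=\lfloor|t|_\beta/2\ell\rfloor$. We may
assume that $J\ge1$, which implies $\beta>\delta$. Let $\sigma_j$ be the first
time that $|T_s|=2j\ell$. The point $(y,t)$ cannot be visited before
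$\sigma_J$.

Fix $j<J$. Up to time $\sigma_j$, the trace has vertical coordinates in
$[-2j\ell,2j\ell]$ modulo $\beta$, and $2(j+1)\ell\le\beta/2$. So at time
$\sigma_j$ the exploration is entering an open slab $\Lambda\times I$, with
$I$ of length $2\ell$, that is disjoint from the trace. Apply
Lemma~\ref{lem:steer} $k+1$ times with a path of length $0$. With conditional
probability at least $e^{-(k+1)/2}\ge\kappa^{k+1}$, the exploration goes
straight to the middle of the slab.

From its current site, a shortest path of length less than $k$ leads to a site
of $\Lambda$ with $h_z\ge\alpha$. Lemma~\ref{lem:steer} applies to this path,
and its event takes place inside the slab, hence before $\sigma_{j+1}$. By
\eqref{gain},
\[
\EE_h\bigl[e^{-(V_{\sigma_{j+1}}-V_{\sigma_j})}\bigm|\cF_{\sigma_j}\bigr]
\le1-\kappa^{2k+2}(\alpha\wedge1).
\]
Now \eqref{stop} gives $G(x,y;t)\le K\exp(-\kappa^{2k+2}(\alpha\wedge1)J)$.
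Since $J\ge|t|_\beta/2\ell-1$, this is a bound of the required form.
\end{proof}

\section{Other correlations for spin \texorpdfstring{$\frac12$}{1/2}}
\label{sec:half}

A polynomial is called \emph{stable} if it is identically zero, or if it has
no zero when all its variables have positive imaginary part. Stability is
preserved by products, by derivatives in directions with nonnegative
components, by setting a variable to a real value, and by limits of bounded
degree; see~\cite{BBL}. We use the following theorem of Borcea, Br\"and\'en
and Liggett \cite[Theorem~4.9]{BBL}.
\begin{quote}
If a probability measure on $\{0,1\}^n$ has a stable generating polynomial,
then it is negatively associated: increasing functions of disjoint sets of
coordinates have nonpositive covariance.
\end{quote}

Let $S=\frac12$, and let $|{\uparrow}\rangle,|{\downarrow}\rangle$ be the
eigenbasis of $S^3$. We also use the eigenbasis of $S^2$,
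\[
|1\rangle=\tfrac1{\sqrt2}\bigl(|{\uparrow}\rangle+\mathrm i|{\downarrow}\rangle\bigr),
\qquad
|0\rangle=\tfrac1{\sqrt2}\bigl(|{\uparrow}\rangle-\mathrm i|{\downarrow}\rangle\bigr).
\]
With $\Pi=|{\uparrow}\rangle\langle{\uparrow}|$, direct computation gives
\begin{equation}\label{basis}
\begin{gathered}
|0\rangle\langle1|+|1\rangle\langle0|=2S^3,\qquad
|0\rangle\langle1|-|1\rangle\langle0|=-2\mathrm iS^1,\\
\sum_{a,a'}|a'\rangle\langle a|=2\Pi,\qquad
Q=\bigl(|01\rangle+|10\rangle\bigr)\bigl(\langle01|+\langle10|\bigr).
\end{gathered}
\end{equation}
The \emph{symbol} of an operator $A$ is the polynomial
\[
P_A(z,w)=\sum_{a,b}\langle a|A|b\rangle\prod_vz_v^{a_v}w_v^{1-b_v}.
\]
Consider a column index with variable $w_v$ and a row index with variable
$z'_v$. Setting them equal and summing amounts to applying
$\partial_{w_v}+\partial_{z'_v}$ at $w_v=z'_v=0$. Such a \emph{contraction}
preserves stability. In particular, products of operators with stable symbols
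have stable symbols.

The next lemma is a form of the quantum Lee--Yang theorem of
Asano~\cite{Asa} and of Suzuki and Fisher~\cite{SF}. See \cite{BBL} for the
case $u=1$, $h=0$, and \cite{Wei} for a general classification. We include the
short proof.

\begin{lemma}\label{lem:stable}
For $s\ge0$, the symbol of $e^{-sH}$ is stable and has nonnegative
coefficients.
\end{lemma}

\begin{proof}
By \eqref{basis} and the Trotter formula, it suffices to consider the
operators $1+\eps|0\rangle\langle1|$, $1+\eps|1\rangle\langle0|$ and
$1+\eps T+\eps'Q$, with $\eps,\eps'\ge0$. The first two have symbols
$z+w+\eps$ and $zw(z^{-1}+w^{-1}+\eps)$, which are stable. The third has
symbol
\[
P=(z_1+w_1)(z_2+w_2)+\eps(z_1+w_2)(z_2+w_1)+\eps'(z_1+z_2)(w_1+w_2).
\]
Each of the three products equals $\frac14(\sigma^2-\lambda^2)$, where
$\sigma=z_1+z_2+w_1+w_2$ and $\lambda$ is a real linear form. So the quadratic
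form $P$ has at most one positive eigenvalue. Suppose that
$P(\xi+\mathrm i\eta)=0$, with $\xi,\eta$ real and all entries of $\eta$
positive. Then $P(\xi)=P(\eta)>0$, and $\xi,\eta$ are orthogonal for $P$. Thus
$P$ is positive definite on a plane, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dom}]
For $a,a'\in\{0,1\}^X$ and $b,b'\in\{0,1\}^Y$, write $\xi=(a,1-a')$ and
$\eta=(b,1-b')$. Define
\[
m(\xi,\eta)=\bigl\langle\,|a'\rangle\langle a|\,,\,|b'\rangle\langle b|\,\bigr\rangle_t ,
\]
where the two operators act on $X$ and on $Y$ respectively.

Up to normalization, the generating polynomial of $m$ is obtained from the
product of the symbols of $e^{-(\beta-t)H}$ and $e^{-tH}$ by contractions.
Outside $Y$, we contract the column indices of the first factor with the row
indices of the second. Outside $X$, we contract the column indices of the
second with the row indices of the first. By Lemma~\ref{lem:stable}, the
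result is stable and $m\ge0$. The total mass $M$ of $m$ is at least
$\langle1,1\rangle_t=1$. So $\mu=m/M$ is a negatively associated probability
measure.

We first compare general covariances under $\mu$ with that of the coordinate
sums $|\xi|$ and $|\eta|$, by a device that goes back to Lebowitz~\cite{Leb}.
If $f(\xi)$ and $g(\eta)$ take values in $[-1,1]$, then $2|\xi|\pm f$ and
$2|\eta|\pm g$ are increasing. All four covariances
$\Cov(2|\xi|\pm f,2|\eta|\pm g)$ are therefore nonpositive. Adding them in
pairs gives $|\Cov(f,g)|\le4|\Cov(|\xi|,|\eta|)|$. For complex functions of
modulus at most $1$, it follows that
\begin{equation}\label{cov}
|\mu(fg)-\mu(f)\mu(g)|\le16\,\bigl|\Cov(|\xi|,|\eta|)\bigr|.
\end{equation}

Next we compute the right side. Let $\Pi_U=\prod_{v\in U}\Pi_v$ and
$n=|X|+|Y|$. We have $|\xi|-|X|=\sum_{x\in X}(a_x-a_x')$, so \eqref{basis}
gives
\[
\sum_{a,a'}\bigl(|\xi|-|X|\bigr)\,|a'\rangle\langle a|
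=-\mathrm i\,2^{|X|}\sum_{x\in X}S^1_x\,\Pi_{X\setminus\{x\}},
\]
and likewise for $Y$. The unitary $\prod_{v\in\Lambda}2S^3_v$ commutes with
$H$ and with each $\Pi_v$, and it anticommutes with $S^1_x$. Hence $|\xi|-|X|$
has mean zero, and
\[
M\Cov(|\xi|,|\eta|)=-2^n\sum_{x\in X}\sum_{y\in Y}
\bigl\langle S^1_x\Pi_{X\setminus\{x\}},\,S^1_y\Pi_{Y\setminus\{y\}}\bigr\rangle_t .
\]
In the eigenbasis of $S^3$, the matrices $e^{-sH}$ and $S^1_v$ have
nonnegative entries, and $0\le\Pi_U\le1$ entrywise. So each term of the double
sum lies between $0$ and $G(x,y;t)$.

Now let $\|A\|,\|B\|\le1$. Put $f_A(\xi)=\langle a'|A|a\rangle$ and
$g_B(\eta)=\langle b'|B|b\rangle$, so that
$\langle A,B\rangle_t=M\mu(f_Ag_B)$. With $\phi(A,B)=M\mu(f_A)\mu(g_B)$, the
bound \eqref{cov} becomes
\[
|\langle A,B\rangle_t-\phi(A,B)|\le\eps,\qquad\text{where }
\eps=16\cdot2^n\sum_{x\in X}\sum_{y\in Y}G(x,y;t).
\]
This also holds if $A$ or $B$ is replaced by the identity. Moreover,
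$\phi(A,B)\phi(1,1)=\phi(A,1)\phi(1,B)$, and $|\langle A,B\rangle_t|\le1$ by
H\"older's inequality. If $\eps\le1$, the four values of $\phi$ have modulus
at most $2$, and therefore
\[
\bigl|\langle A,B\rangle_t\langle1,1\rangle_t
-\langle A,1\rangle_t\langle1,B\rangle_t\bigr|\le6\eps .
\]
If $\eps>1$, the same bound is trivial. This is the desired inequality.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:gap}]
Part (a) follows from Theorems~\ref{thm:main} and~\ref{thm:dom}, since
$|X||Y|\le2^{|X|+|Y|}$.

For (b), let $\Omega$ be a normalized ground state, with energy $E_0$. Let
$\Psi$ be any normalized eigenvector orthogonal to $\Omega$, with energy
$E_0+\lambda$. Apply Theorem~\ref{thm:dom} with $X=Y=\Lambda$,
$A=|\Psi\rangle\langle\Omega|$ and $B=A^*$. We have $\langle A\rangle=0$, and
$\langle A,B\rangle_t\to e^{-\lambda t}/n_0$ as $\beta\to\infty$, where $n_0$
is the dimension of the ground space. By Theorem~\ref{thm:time},
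$e^{-\lambda t}\le C_\Lambda e^{-ct}$ for all $t\ge0$, with $C_\Lambda$
independent of $t$. Hence $\lambda\ge c$, which proves both uniqueness and the
gap.
\end{proof}

\subsection*{Remarks}

1. Theorem~\ref{thm:time} does not extend to diluted random fields. Let $u=1$,
and suppose that $h$ does not vanish identically in $\Lambda$. The ground
state is then fully polarized. On the states with one spin lowered by one
unit, $H-E_0$ acts as $-\Delta_\Lambda+h$, where $\Delta_\Lambda$ is the graph
Laplacian. So at $\beta=\infty$,
\[
G(0,0;t)=\tfrac S2\,e^{-t(-\Delta_\Lambda+h)}(0,0).
\]
Let the fields be i.i.d.\ and not identically zero, with $\bP(h_0<\eps)>0$ for
all $\eps>0$. Consider the event that $h<\eps$ on a cube of side $n$ centered
at the origin and $h>0$ at a given site outside it. Keep only the walks that
stay in this cube in the Feynman--Kac formula. For all large $\Lambda$, this
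gives $\bE\,G(0,0;t)\ge c_{n,\eps}e^{-(\eps+C/n^2)t}$, with $c_{n,\eps}>0$
independent of $\Lambda$ and $t$. Since $n$ and $\eps$ are arbitrary, the
averaged ground-state correlations decay exponentially in space but not in
imaginary time.

2. Proposition~\ref{prop:cells} and Theorem~\ref{thm:rate}(b) use only that
the graph is finite and connected with degrees at most $2d$, if $\|x-y\|$ is
read as the graph distance. Theorem~\ref{thm:dom} holds on any finite graph.

3. The condition in Theorem~\ref{thm:main} is optimal, but we do not claim
that the rate is. For $d\ge2$ we have not been able to prove a rate of order
$\bE[h_0\wedge1]$ uniformly in $\beta$. The obstacle is the comparison of
$Z_a$ with $Z_0$ in the proof of Theorem~\ref{thm:rate}(b), which costs a
factor exponential in $\beta$. We also do not improve on the linear dependence
on a small constant field $\alpha$, where spin-wave theory suggests a rate of
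order $\sqrt\alpha$ in an ordered phase.

\begin{thebibliography}{99}
\small

\bibitem{AN} M.~Aizenman, B.~Nachtergaele,
\emph{Geometric aspects of quantum spin states},
Comm. Math. Phys. 164, 17--63 (1994).

\bibitem{Ang} O.~Angel,
\emph{Random infinite permutations and the cyclic time random walk},
Discrete Math. Theor. Comput. Sci. Proc. AC, 9--16 (2003).

\bibitem{Asa} T.~Asano,
\emph{Theorems on the partition functions of the Heisenberg ferromagnets},
J. Phys. Soc. Japan 29, 350--359 (1970).

\bibitem{BU} J.~E.~Bj\"ornberg, D.~Ueltschi,
\emph{Decay of transverse correlations in quantum Heisenberg models},
J. Math. Phys. 56, 043303 (2015); arXiv:1501.02109.

\bibitem{BBL} J.~Borcea, P.~Br\"and\'en, T.~M.~Liggett,
\emph{Negative dependence and the geometry of polynomials},
J. Amer. Math. Soc. 22, 521--567 (2009).

\bibitem{BGLW} S.~Bravyi, D.~Gosset, Y.~Liu, B.~Wong,
\emph{Efficient quantum algorithm for Heisenberg spin systems},
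arXiv:2607.14401 (2026).

\bibitem{Dun} F.~Dunlop,
\emph{Zeros of the partition function and Gaussian inequalities for the plane
rotator model}, J. Stat. Phys. 21, 561--572 (1979).

\bibitem{FR} J.~Fr\"ohlich, P.-F.~Rodr\'iguez,
\emph{On cluster properties of classical ferromagnets in an external magnetic
field}, J. Stat. Phys. 166, 828--840 (2017).

\bibitem{LP} G.~Last, M.~Penrose,
\emph{Lectures on the Poisson Process}, Cambridge University Press (2017).

\bibitem{Leb} J.~L.~Lebowitz,
\emph{Bounds on the correlations and analyticity properties of ferromagnetic
Ising spin systems}, Comm. Math. Phys. 28, 313--321 (1972).

\bibitem{LT} B.~Lees, L.~Taggi,
\emph{Exponential decay of transverse correlations for $O(N)$ spin systems and
related models}, Probab. Theory Related Fields 180, 1099--1133 (2021).

\bibitem{PL} O.~Penrose, J.~L.~Lebowitz,
\emph{On the exponential decay of correlation functions},
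Comm. Math. Phys. 39, 165--184 (1974).

\bibitem{RT} C.~Rayudu, J.~Takahashi,
\emph{Spectral gap of Lee--Yang Hamiltonians}, arXiv:2607.10765 (2026).

\bibitem{SF} M.~Suzuki, M.~E.~Fisher,
\emph{Zeros of the partition function for the Heisenberg, ferroelectric, and
general Ising models}, J. Math. Phys. 12, 235--246 (1971).

\bibitem{Toth} B.~T\'oth,
\emph{Improved lower bound on the thermodynamic pressure of the spin $1/2$
Heisenberg ferromagnet}, Lett. Math. Phys. 28, 75--84 (1993).

\bibitem{Uel} D.~Ueltschi,
\emph{Random loop representations for quantum spin systems},
J. Math. Phys. 54, 083301 (2013).

\bibitem{Wei} D.~Wei,
\emph{Generators of stability-preserving semigroups, spectral gaps, and
classical ground-state computation}, arXiv:2609.26802 (2026).

\end{thebibliography}

\end{document}
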